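\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\MaxFlow}{\operatorname{MaxFlow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Maximal Integer Potentials Certify Exact Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A maximum flow may occupy quadratically many edges, yet Trabelsi (2026) proved that its value can be certified by $O(\log(nW))$ bits per vertex, in any directed graph with $n$ vertices and integer capacities at most $W$. His proof takes a maximum flow of least quadratic energy, extracts real potentials from shortest paths in its residual graph, shifts them along a minimum cut, and rounds them.

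We prove the same theorem without any of these steps. Hold the source high and the sink low, and give the other vertices the highest integer potentials at which none of them sends more than it receives. Two observations finish the proof:
\begin{itemize}
\item \textbf{Flow is almost conserved,} since a vertex with a large surplus could be raised by one.
\item \textbf{Some cut is saturated,} since the sorted potentials must contain a large gap.
\end{itemize}
The resulting verifier is local and runs in linear time, as the original one does.
\end{abstract}

\section{Introduction}
The usual way to convince someone that $\MaxFlow(s,t)=p$ is to show them a flow and a cut of value $p$~\cite{FF56}. Writing down the flow can take a number for every edge. Trabelsi~\cite{Tra26} recently showed that a short number for every vertex is enough. In his certificate, the fraction of an edge's capacity in use is the potential drop along the edge, clipped to $[0,1]$, and conservation is required only approximately. He derives from it new bounds for annotated streaming, proof labeling, and two models of all-pairs verification.

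Other recent work also describes flows through potentials. Lee~\cite{Lee26} certifies undirected maximum-flow values with $O(n)$ cut queries, using the dual of a minimum-cost flow problem with exponentially large costs; his model does not charge for arithmetic. Li and Wice~\cite{LW26} base a maximum-flow algorithm on flows that are determined by vertex potentials.

The only proof of Trabelsi's theorem that we know is the original one. Most of it goes into representing an exact maximum flow by real potentials. These can need exponentially large denominators, so they are then rounded, and the exactness is given up. This suggests a question:
\begin{center}
\emph{Can the short potentials be obtained directly, without an exact flow?}
\end{center}
They can, by choosing a maximal element of a finite set. This gives a short proof of the full theorem.

\begin{theorem}[Exact max-flow certificate~{\cite[Theorem~1.1]{Tra26}}; see Section~\ref{sec:certificate}]\label{thm:main}
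There is a deterministic verifier with the following properties. Its input is a directed graph with $n$ vertices, $m$ edges and integer capacities at most $W\ge1$, terminals $s,t$, and an integer $p\ge0$. It reads a certificate of $n$ vertex potentials with $O(\log(nW))$ bits each, and performs $O(n+m)$ arithmetic operations on $O(\log(nW))$-bit integers. It accepts some certificate exactly when $\MaxFlow(s,t)=p$.
\end{theorem}

\begin{center}
\setlength{\fboxsep}{8pt}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Box 1. The certificate and its tests.}\par\smallskip
Let $D=2nW$ and $Q=nD$. The certificate lists integers $0\le h_v\le(n-1)Q$, with $h_s=(n-1)Q$ and $h_t=0$. Put
\[
F_{uv}=c_{uv}\clip(h_u-h_v,0,Q)
\]
on each edge $(u,v)$, and let $\sigma(v)$ be the inflow minus the outflow of $v$. Accept when
\[
0\le\sigma(v)\le D\quad\text{for all }v\ne s,t,
\qquad\text{and}\qquad
p=\lceil\sigma(t)/Q\rceil.
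\]
\end{minipage}}
\end{center}

\subsection{Results}
Our contribution is the proof, which consists of Lemmas~\ref{lem:sound} and~\ref{lem:complete}. Both use only sums and comparisons of integers. Table~\ref{tab:compare} shows what they replace. The max-flow/min-cut theorem is the one outside fact we invoke, and even it follows from the two lemmas (Remark~\ref{rem:ff}). Section~\ref{sec:applications} converts our potentials to the format used by the applications in~\cite{Tra26}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.19\textwidth}>{\raggedright\arraybackslash}p{0.44\textwidth}>{\raggedright\arraybackslash}p{0.30\textwidth}@{}}
\toprule
\textbf{Task} & \textbf{Previous proof~\cite{Tra26}} & \textbf{Here}\\
\midrule
Finding potentials & Minimize energy over maximum flows; exclude negative residual cycles; take shortest-path distances; recover the flow in three cases (Lemmas 3.3 and 3.4) & Take a maximal vector and try raising one entry\\
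\addlinespace
Keeping them short & Bound path lengths, round, and estimate the error (Lemmas 3.4 and 3.5) & They are bounded integers by definition\\
\addlinespace
Encoding a cut & Shift one side of a minimum cut and check that no edge amount changes (Lemma 3.5) & Pigeonhole principle\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}. Lemma numbers refer to~\cite{Tra26}.}\label{tab:compare}
\end{table}

\subsection{Technical overview}
\paragraph{Fixing the drop instead of the value.}
We prescribe the potential difference between $s$ and $t$, and let the flow value be whatever results. With a difference of $(n-1)Q$, two consecutive potentials in sorted order are at least $Q$ apart, and the cut between them is saturated. Thus \emph{every} vector of potentials encodes a saturated cut. What remains is to find one that nearly conserves flow, a task that does not mention maximum flows or the number $p$.

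\paragraph{Raising one vertex.}
A vertex that goes up sends more and receives less, so no other vertex loses surplus. A step of one costs the vertex itself at most $D$. Hence, if we go as high as possible without creating a deficit, no surplus away from the terminals exceeds $D$. The bound $D$ does not depend on the scale $Q$, and for $Q=nD$ these surpluses add up to less than one unit of flow.

\paragraph{Origins of the ideas.}
The clipped edge rule, the saturation of a cut by a potential gap, and the use of integrality to remove a small error are all taken from~\cite{Tra26}. Choosing a maximal subsolution is Perron's method~\cite{Per23}. Monotone one-vertex updates are a classical tool for nonlinear networks~\cite{BK66,Rhe70} and for the duals of convex flow problems~\cite{BE87}. Preflows are due to Karzanov~\cite{Kar74}. Raising a vertex with surplus, and reading a cut from a gap in the heights, are familiar from push--relabel~\cite{GT88,CG97}. Closest to our argument are the analyses of proportional allocation for matchings~\cite{AZM18} and for flows in acyclic networks~\cite{LMRX21}. They adjust vertex weights repeatedly and use a gap between weight levels to prove near-optimality. We combine these ingredients on the integer grid, where they yield the certificate directly.

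\subsection{A small instance}
\begin{example}
Take the path $s\to v\to t$ with $c_{sv}=1$ and $c_{vt}=W=2$. Then $D=12$, $Q=36$, and $h_s=72$. For $h_v\le36$ we have $\sigma(v)=36-2h_v$, and for larger $h_v$ the surplus is negative. The highest potential without a deficit is $h_v=18$, but any $h_v\in\{12,\ldots,18\}$ passes the test at $v$. Each such choice gives $24\le\sigma(t)\le36$, and so certifies the value $1$. The gap between $v$ and $s$ marks the minimum cut $\{s\}$.
\end{example}

\section{Preliminaries}\label{sec:prelim}
We keep the conventions of~\cite{Tra26}. The graph $G=(V,E)$ has no loops or parallel edges, though it may have antiparallel ones. Capacities $c_{uv}$ lie in $\{0,\ldots,W\}$, with $c_{uv}=0$ for non-edges, and $s\ne t$. We call the vertices other than $s$ and $t$ \emph{inner}, and write $\clip(z,0,Q)=\min\{Q,\max\{0,z\}\}$.

An \emph{$st$-cut} is a set $A\subseteq V$ that contains $s$ but not $t$. Its capacity $c(A)$ is the total capacity of the edges leaving $A$. Let $\lambda$ be the least capacity of an $st$-cut, which is an integer. The max-flow/min-cut theorem~\cite{FF56} states that $\MaxFlow(s,t)=\lambda$.

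Given amounts $F_{uv}$ on the edges, the \emph{surplus} of a vertex and the \emph{net flow} across a cut are
\[
\sigma(v)=\sum_{u}(F_{uv}-F_{vu}),
\qquad
F(A)=\sum_{u\in A,\ v\notin A}(F_{uv}-F_{vu}).
\]
When the surpluses outside $A$ are added, each edge with both ends outside $A$ cancels. Therefore
\begin{equation}\label{eq:cut}
F(A)=\sum_{v\notin A}\sigma(v).
\end{equation}

\section{The max-flow certificate}\label{sec:certificate}
Let $D=2nW$, and fix any integer $Q\ge nD$. A \emph{potential vector} is a vector $h\in\{0,1,\ldots,(n-1)Q\}^V$ with $h_s=(n-1)Q$ and $h_t=0$. It defines the edge amounts
\[
F_{uv}=c_{uv}\clip(h_u-h_v,0,Q)\in[0,Qc_{uv}].
\]
We call $h$ \emph{balanced} if $0\le\sigma(v)\le D$ for every inner vertex $v$.

\subsection{Soundness (a gap saturates a cut)}
\begin{lemma}[Balanced vectors give the exact value]\label{lem:sound}
If $h$ is balanced, then
\[
\sigma(t)\le Q\lambda\le\sigma(t)+(n-2)D,
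\qquad\text{and hence}\qquad
\lambda=\lceil\sigma(t)/Q\rceil.
\]
\end{lemma}
\begin{proof}
The complement of an $st$-cut $A$ consists of $t$ and at most $n-2$ inner vertices, so~\eqref{eq:cut} gives
\[
\sigma(t)\le F(A)\le\sigma(t)+(n-2)D.
\]
For a minimum cut $A$, this yields $\sigma(t)\le F(A)\le Qc(A)=Q\lambda$.

In sorted order, the $n$ potentials climb from $0$ to $(n-1)Q$ in $n-1$ steps, so some step is at least $Q$. The vertices above that step form an $st$-cut $S$. For $u\in S$ and $v\notin S$ we have $h_u-h_v\ge Q$, so $F_{uv}=Qc_{uv}$ and $F_{vu}=0$. Thus $Q\lambda\le Qc(S)=F(S)\le\sigma(t)+(n-2)D$.

The last claim follows because $(n-2)D<Q$ and $\lambda$ is an integer.
\end{proof}

\subsection{Completeness (a maximal vector is balanced)}
\begin{lemma}[Existence]\label{lem:complete}
There is a balanced potential vector.
\end{lemma}
\begin{proof}
Consider the potential vectors in which every inner vertex has $\sigma(v)\ge0$. There is at least one: put all inner vertices at $0$, where they send nothing. Among these finitely many vectors, choose $h$ with the largest $\sum_v h_v$.

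Suppose that an inner vertex $v$ has $\sigma(v)>D$. Some edge $(u,v)$ then has $F_{uv}>0$, so $h_v<h_u$, and adding $1$ to $h_v$ gives another potential vector. Each edge leaving $v$ gains between $0$ and $W$, each edge entering $v$ loses between $0$ and $W$, and all other edges are unchanged. So no vertex other than $v$ loses surplus, while $v$ loses at most $2(n-1)W\le D$. All inner surpluses are still nonnegative, which contradicts the choice of $h$.
\end{proof}

\subsection{Running the verifier}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Q=nD=2n^2W$. The verifier rejects if $p>nW$, since no flow is that large, or if the certificate is not a potential vector. It then computes all surpluses in one pass over the edges, and accepts if $h$ is balanced and $\sigma(t)\le Qp<\sigma(t)+Q$.

By Lemma~\ref{lem:sound}, a balanced vector is accepted exactly when $p=\lambda=\MaxFlow(s,t)$. By Lemma~\ref{lem:complete}, a balanced vector exists. Each potential is less than $2n^3W$, and each of the $O(n+m)$ operations involves integers of absolute value $O(nQW)=O(n^3W^2)$.
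\end{proof}

\begin{remark}[Independence from max-flow/min-cut]\label{rem:ff}
Neither lemma uses the equality $\MaxFlow(s,t)=\lambda$, and together they imply it. For each $Q\ge nD$, a balanced vector gives amounts $F/Q$ that respect the capacities, have inner surpluses in $[0,D/Q]$, and have surplus within $nD/Q$ of $\lambda$ at $t$. As $Q\to\infty$, a subsequence converges to a flow of value $\lambda$. No flow has a larger value, by~\eqref{eq:cut}.
\end{remark}

\section{Applications}\label{sec:applications}
Theorem~\ref{thm:main} is now proved. The four applications in~\cite{Tra26} are written for a slightly different format, in which the potentials lie in two separated intervals and the terminals are tested like all other vertices. A balanced vector is easily put in that format.

\begin{corollary}[Two-interval format]\label{cor:format}
Suppose that $\MaxFlow(s,t)=p$. Let $N\ge n$ be an integer and let $Q=16N^3W$. There are multiples $y_v$ of $1/Q$ in $[0,N-1]\cup[N,2N-1]$, with $y_s\ge N$ and $y_t\le N-1$, such that the amounts $f_{uv}=c_{uv}\clip(y_u-y_v,0,1)$ have net outflow within $1/(8N)$ of $p$ at $s$, of $-p$ at $t$, and of $0$ at every inner vertex.
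\end{corollary}
\begin{proof}
Take a balanced $h$ for this $Q$, and let $S$ be the cut above the gap in the proof of Lemma~\ref{lem:sound}. Set $y_v=h_v/Q+N$ on $S$ and $y_v=h_v/Q$ elsewhere. These values lie in the required intervals. The shift only widens a gap that was already at least $1$, so $f=F/Q$.

The numbers $\sigma(t)$, $Qp$, and $-\sigma(s)=F(\{s\})$ all lie in $[\sigma(t),\sigma(t)+(n-2)D]$, by Lemma~\ref{lem:sound} and its proof. The inner surpluses lie in $[0,D]$. So each error is at most $nD/Q\le1/(8N)$.
\end{proof}

This is the existence statement that those applications take from~\cite[Lemma~3.5]{Tra26}, with denominator $16N^3W$ in place of $16N^2W$. Their bounds depend on the denominator only through its length, which remains $O(\log(NW))$ bits. The protocols of~\cite{Tra26}, which we do not repeat, can therefore be based on Lemmas~\ref{lem:sound} and~\ref{lem:complete} at the same asymptotic cost.

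\section{Open problems}
\begin{enumerate}
\item \textbf{A fast prover.} The proof of Lemma~\ref{lem:complete} reaches a balanced vector after $O(n^4W)$ unit raises when $Q=2n^2W$. Is there an equally simple procedure whose running time is polynomial in $n$ and $\log W$?
\item \textbf{Large capacities.} Can the certificate be reduced to $O(n\log n)$ bits for every $W$, while verification still takes $O(n+m)$ arithmetic operations?
\end{enumerate}

\noindent\textbf{AI disclosure.} This note was written by Claude (Anthropic).

\end{document}
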